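\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\E}{\mathbb E}
\newcommand{\Dr}{\mathcal L}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf On the non-homogeneous Firey problem with anisotropic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Orlicz--Minkowski equation $dS_K=G(h_K)\,d\mu$, where $G:(0,\infty)\to(0,\infty)$ is continuous. We determine all $G$ for which the solution is unique for every measure $\mu$, both among convex bodies containing the origin in their interior and among centred bodies. We then prove that, for an absolute constant $q_0>0$ and in every dimension, even data force all solutions to be origin-symmetric whenever $G$ is strictly monotone and $\theta^{q_0}G(\theta)$ is non-decreasing. In the plane we show that the optimal exponent is $3$. The main tool is a dimension-free form of Minkowski's first inequality whose integrand is bounded from above. We prove it by stochastic localization.
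\end{abstract}

\section{Introduction}
Let $n\ge2$ and let $G:(0,\infty)\to(0,\infty)$ be continuous. This paper concerns the Monge--Amp\`ere type equation
\begin{equation}\label{eq-ma}
\det(h_{ij}+\delta_{ij}h)=fG(h)\qquad\text{on }\Sn .
\end{equation}
We ask when its solution is unique, and when the solutions inherit the symmetry of $f$.

We work with the weak form of \eqref{eq-ma}. Write $\Ko$ for the class of convex bodies in $\Rn$ with the origin $o$ in their interior. Let $h_K$, $S_K$ and $|K|$ denote the support function, the surface area measure and the volume of $K$. Given a finite Borel measure $\mu$ on $\Sn$, a \emph{solution} will always mean a body $K\in\Ko$ such that
\begin{equation}\label{eq-main}
dS_K=G(h_K)\,d\mu .
\end{equation}
A body is \emph{centred} if its barycentre is $o$. The normalized cone-volume measure of $K$ is the probability measure $d\overline V_K=h_K\,dS_K/(n|K|)$.

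Firey \cite{Firey} considered $G(\theta)=1/\theta$ and $\mu=\Ha$. He showed that the only origin-symmetric solution is a ball, and asked whether the symmetry assumption is needed. It is not, as was proved by Andrews \cite{Andrews} for $n=3$ and by Brendle, Choi and Daskalopoulos \cite{BCD} in general. The following non-homogeneous version is our starting point.

\begin{oldtheorem}[Saroglou \cite{Saroglou}]\label{old-S}
Let $\mu=\Ha$ and $H'=G$. If $G$ is strictly monotone and $\theta G(\theta)+nH(\theta)$ is strictly increasing, then every solution of \eqref{eq-main} is a Euclidean ball centred at $o$.
\end{oldtheorem}

For general $\mu$ and $G(\theta)=\theta^{p-1}$, equation \eqref{eq-main} is the $L^p$ Minkowski problem. Its solution is unique if $1<p\ne n$ \cite{Lutwak,CW}, and need not be unique if $p<1$ \cite{Yagisita,CLZ,NS}. For centred solutions, uniqueness extends to $p>0$ by the recent resolution of the logarithmic Brunn--Minkowski conjecture of \cite{BLYZ}. For $M\in\Ko$, set $\Psi(M)=\min_{\xi\in\Rn}\int_Me^{\langle\xi,x\rangle}dx$. This equals $|M|$ when $M$ is centred.

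\begin{oldtheorem}[OpenAI \cite{OpenAI}; Liu, Sun, Xiong \cite{LSX}]\label{old-log}
If $K$ is centred and $M\in\Ko$, then
$$\int_{\Sn}\log\frac{h_M}{h_K}\,d\overline V_K\ge\frac1n\log\frac{\Psi(M)}{|K|}.$$
\end{oldtheorem}
\noindent The origin-symmetric case is due to \cite{OpenAI}. The form stated here is the limit $p\to0^+$ of \cite[Theorem 1.5]{LSX}.

For general $G$, equation \eqref{eq-main} is the Orlicz--Minkowski problem of Haberl, Lutwak, Yang and Zhang \cite{HLYZ}. Its existence theory is well developed (see e.g. \cite{HLYZ,JL}), and the lack of a uniqueness theory has been pointed out repeatedly \cite{ZXY,Saroglou}. The results that we know of for arbitrary data come from comparison arguments, as in \cite{GHXY}, and require $\theta^{1-n}G(\theta)$ to increase. Our first theorem settles the uniqueness question.

\begin{theorem}\label{thm-unique}
\begin{enumerate}[i)]
\item Equation \eqref{eq-main} has at most one solution for every $\mu$ if and only if $G$ is strictly increasing and $\theta^{1-n}G(\theta)$ is strictly monotone.
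\item The following are equivalent.
\begin{enumerate}[a)]
\item For every $\mu$, there is at most one centred solution.
\item For every even $\mu$, there is at most one origin-symmetric solution.
\item $\theta G(\theta)$ is strictly increasing and $\theta^{1-n}G(\theta)$ is strictly monotone.
\end{enumerate}
\end{enumerate}
\end{theorem}

For even $\mu$, part (ii) is the counterpart of Firey's theorem. The counterpart of Firey's \emph{question} is whether the symmetry assumption on the solution can be dropped. For $G(\theta)=1/\theta$, Gage \cite{Gage} showed that it can in the plane. In higher dimensions, there are results for data close to a constant \cite{CFL,BS}. We give an affirmative answer for all even measures and for a class of functions that does not depend on the dimension.

\begin{theorem}\label{thm-sym}
There is an absolute constant $q_0\in(0,1)$ with the following property. If $\mu$ is even, $G$ is strictly monotone and $\theta^{q_0}G(\theta)$ is non-decreasing, then every solution of \eqref{eq-main} is origin-symmetric. If, moreover, $\theta^{1-n}G(\theta)$ is strictly monotone, there is at most one solution.
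\end{theorem}

In particular, for $1-q_0\le p<1$ and in all dimensions, the even $L^p$ Minkowski problem has at most one solution in the whole of $\Ko$. In the plane we can identify the exact condition.

\begin{theorem}\label{thm-plane}
Let $n=2$. All solutions of \eqref{eq-main} are origin-symmetric for every even $\mu$ if and only if $G$ is strictly monotone and $\theta^3G(\theta)$ is non-decreasing. This condition is necessary in every dimension.
\end{theorem}

Thus, for $n\ge3$, the hypotheses of Theorem \ref{old-S} do not force symmetry once $\mu$ is merely even. We expect the condition of Theorem \ref{thm-plane} to be sufficient in all dimensions, but we do not prove this. Our constant $q_0$ is small, and Theorem \ref{thm-sym} does not reach the case $G(\theta)=1/\theta$.

The difficulty in Theorem \ref{thm-sym} is that a solution need not be centred. When one applies Theorem \ref{old-log} to a centred translate and its reflection, the unbounded logarithm produces errors that grow with the dimension. We remove them by means of the next inequality. Here $\Cov(K)$ is the covariance matrix of the uniform measure on $K$.

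\begin{theorem}\label{thm-ineq}
There is an absolute constant $C\ge1$ such that, for all centred convex bodies $K,L\subset\Rn$ with $\Cov(L)\preceq\Cov(K)$,
\begin{equation}\label{eq-ineq}
\int_{\Sn}\chi\Big(\frac{h_L}{h_K}\Big)d\overline V_K\ge\frac1n\log\frac{|L|}{|K|},
\qquad
\chi(r)=\begin{cases}r-1-\dfrac{(r-1)^2}{4C},&r\le1+2C,\\[2mm] C,&r>1+2C.\end{cases}
\end{equation}
\end{theorem}

Since $\chi(r)\le r-1$, this is a dimension-free stability estimate for Minkowski's first inequality. Since $\chi\le C$, taking $L$ to be an ellipsoid recovers the slicing theorem of Klartag and Lehec \cite{KL}. This is not a new proof of the latter, because we use the solution of the Kannan--Lov\'asz--Simonovits conjecture.

Our methods differ from the Steiner symmetrization of \cite{Saroglou}, which needs the reflection symmetries of $\Ha$. Theorem \ref{thm-unique} follows from a short saddle point argument in the spirit of Nehari's method (Section 3) and from explicit examples (Section 4). For Theorem \ref{thm-ineq} (Sections 5 and 6), we run Eldan's stochastic localization \cite{Eldan} on $K$ and drive a localization of $L$ with the same noise. Couplings of this kind were used for stability problems in \cite{Eldan,EM}, and the use of a spectral function of the covariance process is borrowed from Guan \cite{Guan}. The new step is to follow the surface area measure along the process. Theorems \ref{thm-sym} and \ref{thm-plane} are proved in Sections 7 and 8.

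\section{Preliminaries}
We refer to \cite{Schneider} for standard facts. The measure $S_K$ is translation invariant, has barycentre $o$, is not concentrated on a great subsphere, and satisfies $\int h_K\,dS_K=n|K|$. Minkowski's first inequality states that
\begin{equation}\label{eq-mink}
\int_{\Sn}\frac{h_M}{h_K}\,d\overline V_K\ge\Big(\frac{|M|}{|K|}\Big)^{1/n},
\end{equation}
with equality only for homothetic bodies. For $\Ha$-almost every $x\in\partial K$, we write $u=u(x)$ for the outer unit normal. Matrices carry the Hilbert--Schmidt inner product and norm.

\begin{lemma}\label{lem-eq}
If $K,M\in\Ko$, $|M|=|K|$ and $h_M=h_K$ holds $S_K$-almost everywhere, then $M=K$.
\end{lemma}
\begin{proof}
Equality holds in \eqref{eq-mink}, so $M=K+z$ for some $z$. Then $\langle z,\cdot\rangle$ vanishes $S_K$-almost everywhere, and hence $z=o$.
\end{proof}

A random vector is \emph{isotropic} if it has mean zero and covariance $I$.

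\begin{oldtheorem}[see \cite{BKL,BK}]\label{old-kls}
There is an absolute constant $C_P$ such that $\operatorname{Var}\varphi(X)\le C_P\,\E|\nabla\varphi(X)|^2$ for every isotropic log-concave random vector $X$ and every smooth $\varphi$.
\end{oldtheorem}

We need this only for quadratic forms (see also \cite{Letwin}). If $T$ is a symmetric matrix, Cauchy--Schwarz gives $\E\langle X,v\rangle\langle TX,X\rangle\le2\sqrt{C_P}\,|v|\,\|T\|$. Hence the third moments $\kappa_{ijk}=\E X_iX_jX_k$ satisfy
\begin{equation}\label{eq-third}
\sum_{j,k}\Big(\sum_i\kappa_{ijk}v_i\Big)^2\le\kappa_0|v|^2\qquad\text{for all }v\in\Rn,\qquad\text{where }\kappa_0:=4C_P.
\end{equation}

Theorem \ref{old-log} enters the proof of Theorem \ref{thm-ineq} only through the following consequence.

\begin{lemma}\label{lem-transl}
Let $V:\Rn\to\R$ be convex and let $\rho$ be the probability density on a convex body $K$ that is proportional to $e^{-V}$. If $a$ and $A$ are its barycentre and covariance matrix, then
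$$\int_{\partial K}\frac{\langle u,v\rangle^2}{\langle x-a,u\rangle}\,\rho\,d\Ha\le\langle A^{-1}v,v\rangle\qquad\text{for all }v\in\Rn.$$
\end{lemma}
\begin{proof}
Suppose first that $V=0$. We may take $a=o$. Since $\log\int_Ke^{\langle\xi,x\rangle}dx=\log|K|+\frac12\langle A\xi,\xi\rangle+O(|\xi|^3)$ is convex in $\xi$, we have
$$\log\Psi(K+tv)=\log|K|-\tfrac12t^2\langle A^{-1}v,v\rangle+o(t^2).$$
On the other hand,
$$n\int\log\frac{h_{K+tv}}{h_K}\,d\overline V_K=-\frac{t^2}{2|K|}\int\frac{\langle u,v\rangle^2}{h_K(u)}\,dS_K(u)+o(t^2).$$
Theorem \ref{old-log} gives the claim.

In general, for large $N$, apply this case to the vector $(v,0)$ and the convex body
$$\{(x,y)\in K\times\R^N:\ |y|\le1-V(x)/N\}.$$
Its covariance matrix is block diagonal, and the density of its $x$-marginal is proportional to $(1-V/N)^N$, so it tends to $\rho$ uniformly on $K$. Keep only the part of the boundary where $x\in\partial K$ and let $N\to\infty$.
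\end{proof}

\section{Solutions as saddle points}
Fix $\mu$ and an antiderivative $H$ of $G$, and set
$$\F(M)=\int_{\Sn}H(h_M)\,d\mu-|M|,\qquad M\in\Ko.$$

\begin{proposition}\label{prop-saddle}
Let $K$ be a solution of \eqref{eq-main} and let $M\in\Ko$, $M\ne K$.
\begin{enumerate}[i)]
\item If $\theta^{1-n}G(\theta)$ is strictly decreasing, then $\F(\lambda K)<\F(K)$ for all positive $\lambda\ne1$.
\item If $G$ is strictly increasing and $|M|=|K|$, then $\F(M)>\F(K)$. The same holds if $\theta G(\theta)$ is strictly increasing, $|M|=|K|$ and both bodies are centred.
\item If $\theta^{1-n}G(\theta)$ is strictly increasing, then $\F(M)>\F(K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\int h_KG(h_K)\,d\mu=n|K|$, we have
$$\frac{d}{d\lambda}\F(\lambda K)=\int h_K\big(G(\lambda h_K)-\lambda^{n-1}G(h_K)\big)d\mu.$$
In case (i) this is positive for $\lambda<1$ and negative for $\lambda>1$.

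For the other parts, let $\ell_p(r)=(r^p-1)/p$ for $p>0$ and $\ell_0(r)=\log r$. If $\theta^{1-p}G(\theta)$ is strictly increasing, then $H(b)-H(a)\ge aG(a)\ell_p(b/a)$, with equality only if $a=b$. Therefore
\begin{equation}\label{eq-convex}
\int\big(H(h_M)-H(h_K)\big)d\mu\ge n|K|\int\ell_p\Big(\frac{h_M}{h_K}\Big)d\overline V_K,
\end{equation}
with equality only if $h_M=h_K$ holds $S_K$-almost everywhere. In case (ii), take $p=1$ or $p=0$. The right side of \eqref{eq-convex} is non-negative, by \eqref{eq-mink} or by Theorem \ref{old-log} respectively. In case (iii), take $p=n$. The right side is at least $|M|-|K|$, by Jensen's inequality and \eqref{eq-mink}.

Hence $\F(M)\ge\F(K)$ in all these cases. Equality would force $h_M=h_K$ to hold $S_K$-almost everywhere, and then also $|M|=|K|$. Lemma \ref{lem-eq} excludes this.
\end{proof}

\section{Some examples and proof of Theorem \ref{thm-unique}}
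For $K\in\Ko$, set $\mu_K=S_K/G(h_K)$. Then $K$ solves \eqref{eq-main} precisely when $\mu=\mu_K$.

\begin{lemma}\label{lem-examples}
\begin{enumerate}[i)]
\item If $G$ is not injective, or if $\theta^3G(\theta)$ fails to be non-decreasing, then $\mu_K$ is even for some $K\ne-K$.
\item If $aG(a)\ge bG(b)$ for some $a<b$, then $\mu_K=\mu_L$ for two distinct origin-symmetric bodies.
\item If $G$ is strictly decreasing, then $\mu_K=\mu_L$ for two distinct bodies.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_1,u_2,u_3\in\mathbb S^1$ have sum zero, and consider the hexagon $P=\{x:-b_i\le\langle x,u_i\rangle\le a_i,\ i=1,2,3\}$. For $\{i,j,k\}=\{1,2,3\}$, its sides with normals $u_i$ and $-u_i$ have lengths
$$\tfrac2{\sqrt3}(b_j+b_k-a_i)\qquad\text{and}\qquad\tfrac2{\sqrt3}(a_j+a_k-b_i),$$
provided that all six numbers are non-negative.

(i) If $G(a)=G(b)$ with $a\ne b$, take $K=[-a,b]\times[-1,1]^{n-1}$. Suppose next that $\theta^3G(\theta)$ is not non-decreasing. Then $G(a_0)/G(b_0)=(b_0/a_0)^q$ for some $a_0<b_0$ and $q>3$. Subdividing $[a_0,b_0]$ in geometric progression, we find $a$ and $r>1$, with $r$ as close to $1$ as we like, such that $G(a)/G(ra)\ge r^q$. For such $r$ we have $r^q>(2r-1)/(2-r)$, since the right side has derivative $3$ at $r=1$. By the intermediate value theorem, some $b\in(ra,2a)$ satisfies
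$$\frac{G(a)}{G(b)}=\frac{2b-a}{2a-b}.$$
Take $a_i=a$, $b_i=b$ and $K=P\times[-1,1]^{n-2}$.

(ii) Set $\gamma=G(a)/G(b)\ge b/a$ and $c=(b-a)(\gamma+1)/(\gamma-1)$. Then $b-a<c\le a+b$ and $(b+c-a)/(a+c-b)=\gamma$. Take $(a_1,a_2,a_3)=(b_1,b_2,b_3)=(a,b,c)$ and $K=P\times[-1,1]^{n-2}$. The reflection that exchanges $u_1$ and $u_2$ preserves $\mu_K$, but not $K$. Let $L$ be the image of $K$.

(iii) Put $m=n-1$. For $0<a<c$ and $b>0$, consider the frustum
$$\{(x,y)\in\R^m\times\R:\ -a\le y\le b,\ \|x\|_\infty\le c+y\},$$
and write $r=c-a$, $R=c+b$. Its bottom, top and lateral facets are at distances $a$, $b$ and $c/\sqrt2$ from $o$. Their areas are fixed multiples of $r^m$, $R^m$ and $R^m-r^m$. So we need two frusta with
\begin{equation}\label{eq-frustum}
\frac{r^m}{G(a)}=\frac{r'^m}{G(a')},\qquad
\frac{R^m-r^m}{G(c/\sqrt2)}=\frac{R'^m-r'^m}{G(c'/\sqrt2)},\qquad
\frac{R^m}{G(b)}=\frac{R'^m}{G(b')}.
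\end{equation}
Take $a=1$, $a'=2$ and $r=\gamma r'$, where $\gamma=(G(1)/G(2))^{1/m}>1$. The first equation then holds. Set $\beta=G(c'/\sqrt2)/G(c/\sqrt2)$ and use the second equation to define $R'^m=r'^m+\beta(R^m-r^m)$.

For $r'=1/(\gamma-1)$ we have $c=c'$ and $\beta=1$. Hence, at some large $R=R_0$, it holds that $R'<R$ and $0<b'<b$. These inequalities persist at $R=R_0$ if $r'$ is increased slightly, and after this increase $c>c'$ and $\beta>1$. Now let $R$ run through $[R_0,\infty)$, so that $b'$ stays positive. At $R_0$, the left side of the third equation in \eqref{eq-frustum} exceeds the right side. For large $R$ we have $R'>R$ and $b'>b$, so the inequality is reversed. The third equation therefore holds for some $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
We first prove necessity. If $\theta^{1-n}G(\theta)$ takes the same value twice, two distinct centred balls solve the same equation. So this continuous function must be strictly monotone, in both parts of the theorem. In part (i), Lemma \ref{lem-examples} (i), applied to $K$ and $-K$, shows that $G$ is strictly monotone, and Lemma \ref{lem-examples} (iii) shows that it increases. In part (ii), (a) trivially implies (b), and Lemma \ref{lem-examples} (ii) completes the proof that (b) implies (c).

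For sufficiency, let $K\ne L$ be solutions, both centred in the case of part (ii). If $\theta^{1-n}G(\theta)$ increases, Proposition \ref{prop-saddle} (iii) gives $\F(K)<\F(L)<\F(K)$. If it decreases, set $\lambda=(|L|/|K|)^{1/n}$. For $\lambda=1$, Proposition \ref{prop-saddle} (ii) gives the same contradiction. For $\lambda\neq1$, parts (i) and (ii) of that proposition give
$$\F(K)>\F(\lambda K)\ge\F(L)>\F(L/\lambda)\ge\F(K),$$
which is again impossible.
\end{proof}

\section{A coupled pair of localization processes}
In this section and the next, $K$ and $L$ are as in Theorem \ref{thm-ineq}, and $R$ is an upper bound for their diameters. The symbols $C_1,C_2,\dots$ denote absolute constants.

Given $\xi,\tilde\xi\in\Rn$ and a matrix $B\succeq0$, let $\rho$ be the probability density on $K$ proportional to $\exp(\langle\xi,x\rangle-\frac12\langle Bx,x\rangle)$. Let $\tilde\rho$ be the density on $L$ defined in the same way from $\tilde\xi$ and $B$. Denote their barycentres by $a,\tilde a$ and their covariance matrices by $A,\tilde A$. With $W$ a standard Brownian motion in $\Rn$ and zero initial values, let
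$$d\xi=A^{-1/2}dW+A^{-1}a\,dt,\qquad d\tilde\xi=A^{-1/2}dW+A^{-1}\tilde a\,dt,\qquad dB=A^{-1}dt.$$
As in \cite{Eldan}, It\^o's formula gives
\begin{equation}\label{eq-rho}
d\rho(x)=\rho(x)\langle x-a,A^{-1/2}dW\rangle,\qquad d\tilde\rho(x)=\tilde\rho(x)\langle x-\tilde a,A^{-1/2}dW\rangle .
\end{equation}
Let $\kappa_{ijk}$ be the third moments of $A^{-1/2}(X-a)$, where $X$ has density $\rho$, and let $\kappa_k=(\kappa_{ijk})_{i,j}$. Then
\begin{align}
da&=A^{1/2}dW,& dA&=A^{1/2}\Big(\sum_k\kappa_k\,dW_k-I\,dt\Big)A^{1/2},\label{eq-A}\\
d\tilde a&=\tilde AA^{-1/2}dW,& d\tilde A&=\int_L(x-\tilde a)^{\otimes2}\langle x-\tilde a,A^{-1/2}dW\rangle\tilde\rho\,dx-\tilde AA^{-1}\tilde A\,dt.\label{eq-At}
\end{align}
By \eqref{eq-third} and \eqref{eq-A}, the process $\log\det A$ has bounded drift and diffusion coefficients. Since $A\preceq R^2I$, the matrix $A^{-1}$ cannot blow up in finite time, so the system has a solution for all $t\ge0$. Moreover, $B_t\succeq tR^{-2}I$. The Brascamp--Lieb inequality gives $A_t,\tilde A_t\preceq B_t^{-1}$, so both covariances tend to zero.

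Let $\tau_j$ be the first time at which $|\xi|+|\tilde\xi|+\tr B=j$. These stopping times are bounded and tend to infinity. We write $\Dr F$ for the drift of an It\^o process $F$. If $F$ is a smooth function of $(\xi,\tilde\xi,B)$, then $\E F_{\tau_j}=F_0+\E\int_0^{\tau_j}\Dr F\,dt$. Put
$$\delta=\tilde a-a,\qquad D=A^{-1/2}\tilde AA^{-1/2},\qquad M=A^{1/2}BA^{1/2},\qquad
\mathcal E=\E\int_0^\infty\tr\big(M(D-I)^2\big)dt .$$
Then $\delta_0=0$, $D_0\preceq I$ and $d\delta=A^{1/2}(D-I)dW$.

Next we introduce the boundary quantities. Let $d\sigma=\rho\,d\Ha$ on $\partial K$. For a bounded Borel function $\eta=\eta(u)$ on $\Sn$, set
$$Y^\eta=\int\eta\,u\,d\sigma,\qquad
\Gamma^\eta=\int\eta\,(A^{1/2}u)\otimes\big(A^{-1/2}(x-a)\big)d\sigma,\qquad
m^\eta=\int\eta^2\langle x-a,u\rangle\,d\sigma\ge0 .$$
From \eqref{eq-rho} and \eqref{eq-A} we obtain
\begin{equation}\label{eq-drifts}
dY^\eta=A^{-1/2}\Gamma^\eta dW,\qquad \Dr\langle Y^\eta,\delta\rangle=\langle\Gamma^\eta,D-I\rangle,\qquad \Dr m^\eta=-m^\eta .
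\end{equation}
For $\eta\equiv1$, the divergence theorem gives
\begin{equation}\label{eq-one}
\Gamma^1=I-M,\qquad m^1=n-\tr M\le n .
\end{equation}

\begin{lemma}\label{lem-boundary}
It holds that $\E\int_0^\infty\|\Gamma^\eta\|^2dt\le C_1m_0^\eta$.
\end{lemma}
\begin{proof}
We omit the superscript $\eta$. By Cauchy--Schwarz and Lemma \ref{lem-transl}, $\langle Y,v\rangle^2\le m\langle A^{-1}v,v\rangle$ for every $v$. Taking $v=AY$ shows that $N:=\langle AY,Y\rangle\le m$. Set $y=A^{1/2}Y$, so that $N=|y|^2$. By \eqref{eq-A}, \eqref{eq-drifts} and \eqref{eq-third},
$$\Dr N=\|\Gamma\|^2-|y|^2+2\sum_k\langle\kappa_ky,\Gamma e_k\rangle\ge\tfrac12\|\Gamma\|^2-(1+2\kappa_0)N.$$
Consequently,
$$\tfrac12\,\E\int_0^{\tau_j}\|\Gamma\|^2dt\le(1+2\kappa_0)\Big(\E m_{\tau_j}+\E\int_0^{\tau_j}m\,dt\Big)=(1+2\kappa_0)m_0 .$$
Now let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem-energy}
It holds that $\displaystyle\liminf_{j\to\infty}\E\langle Y^1_{\tau_j},\delta_{\tau_j}\rangle\ge\log\frac{|L|}{|K|}+\frac12\mathcal E$.
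\end{lemma}
\begin{proof}
Let $\Phi=-\log\rho(a)$ and $\tilde\Phi=-\log\tilde\rho(\tilde a)$. Since $\log\tilde\rho$ is quadratic,
$$\tilde\Phi=-\int_L\tilde\rho\log\tilde\rho\,dx-\tfrac12\tr(B\tilde A).$$
By \eqref{eq-rho}, the first term has drift $-\frac12\tr D$. By \eqref{eq-At}, $\Dr\tr(B\tilde A)=\tr D-\tr(MD^2)$. So $\Dr\tilde\Phi=-\tr D+\frac12\tr(MD^2)$, and in the same way $\Dr\Phi=-n+\frac12\tr M$. Combining this with \eqref{eq-drifts} and \eqref{eq-one}, we find
$$\Dr\big(\langle Y^1,\delta\rangle+\tilde\Phi-\Phi\big)=\tfrac12\tr\big(M(D-I)^2\big).$$
Since $\tilde\Phi_0-\Phi_0=\log(|L|/|K|)$, it remains to show that $\limsup_j\E(\tilde\Phi-\Phi)_{\tau_j}\le0$.

Write $Q(y)=\frac12\langle By,y\rangle$ and $r=\dist(a,\partial K)$. On $L-\tilde a$ we have $\tilde\rho(\tilde a+y)=\exp(-\tilde\Phi+\langle v,y\rangle-Q(y))$ for some vector $v$. By Jensen's inequality,
$$\int_{|y|\le R}e^{-Q}dy\ge e^{\tilde\Phi}\int_{L-\tilde a}e^{-\langle v,y\rangle}\tilde\rho(\tilde a+y)\,dy\ge e^{\tilde\Phi}.$$
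Integrating the analogous formula for $\rho(a+y)$ over the symmetric set $\{|y|\le r\}$ gives $e^{\Phi}\ge\int_{|y|\le r}e^{-Q}dy$. Therefore
\begin{equation}\label{eq-ratio}
\tilde\Phi-\Phi\le\log\frac{\int_{|y|\le R}e^{-Q}dy}{\int_{|y|\le r}e^{-Q}dy}\le n\log\frac Rr .
\end{equation}
The function $\dist(\cdot,\partial K)^{-1/2}$ is convex and integrable on $K$. Jensen's inequality and \eqref{eq-rho} then show that $\sup_j\E\, r_{\tau_j}^{-1/2}<\infty$. Hence the variables $\log(R/r_{\tau_j})$ are uniformly integrable, and $\tau_jr_{\tau_j}^2\to\infty$ in probability. Since $B_t\succeq tR^{-2}I$, the non-negative middle term in \eqref{eq-ratio} tends to zero in probability along $\tau_j$. By uniform integrability, so does its expectation.
\end{proof}

The next lemma removes the weight $M$ from $\mathcal E$. It is the only place where $\Cov(L)\preceq\Cov(K)$ is used.

\begin{lemma}\label{lem-cov}
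It holds that $\E\int_0^\infty\|D-I\|^2dt\le C_2\,\mathcal E$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D$.

\emph{Step 1.} The integrand of $\mathcal E$ equals $\tr(B_t\,d[\delta]_t)$, where $[\delta]$ is the quadratic variation matrix of the bounded martingale $\delta$. Since $B_t=\int_0^tA_s^{-1}ds$, Tonelli's theorem and It\^o's isometry give
$$\mathcal E=\int_0^\infty\E\big|A_s^{-1/2}(\delta_\infty-\delta_s)\big|^2ds .$$
The processes $A+a\otimes a$ and $\tilde A+\tilde a\otimes\tilde a$ are bounded martingales, and $A,\tilde A\to0$. Thus, conditionally on the past at time $s$, the vectors $A_s^{-1/2}(a_\infty-a_s)$ and $A_s^{-1/2}(\tilde a_\infty-\tilde a_s)$ have mean zero and covariances $I$ and $D_s$. Applying the triangle inequality in $L^2$ to their coordinates in an eigenbasis of $D_s$, we obtain
\begin{equation}\label{eq-sqrt}
\mathcal E\ge\E\int_0^\infty\sum_i\big(\sqrt{\lambda_i}-1\big)^2dt .
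\end{equation}

\emph{Step 2.} Fix a smooth function $\varphi$ with $\varphi=0$ on $[0,2]$, $\varphi'=1$ on $[3,\infty)$ and $0\le\varphi''\le2$. We claim that
\begin{equation}\label{eq-tail}
\Dr\tr\varphi(D)\le\sum_{\lambda_i>2}\big(C_3-\tfrac12\lambda_i^2\big).
\end{equation}
A common linear change of variables for $K$ and $L$, accompanied by a rotation of $W$, preserves both the system and the spectrum of $D$. So we may compute the drift at a moment when $A=I$ and $\tilde A=\Lambda=\operatorname{diag}(\lambda_i)$. By \eqref{eq-A} and \eqref{eq-At}, the drifts of $A$ and $\tilde A$ are then $-I$ and $-\Lambda^2$. The coefficients of $dW_k$ are $(\kappa_{ijk})_{i,j}$ and $(t_{ijk})_{i,j}$, where
$$t_{ijk}=\sqrt{\lambda_i\lambda_j\lambda_k}\,\tilde\kappa_{ijk}$$
and $\tilde\kappa_{ijk}$ are the third moments of the isotropic image of $\tilde\rho$.

For symmetric matrices $P,T$, with $\{P,T\}=PT+TP$, we have
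\begin{multline*}
(I+sP)^{-1/2}(\Lambda+sT)(I+sP)^{-1/2}\\
=\Lambda+s\big(T-\tfrac12\{P,\Lambda\}\big)+s^2\big(\tfrac38\{P^2,\Lambda\}+\tfrac14P\Lambda P-\tfrac12\{P,T\}\big)+O(s^3).
\end{multline*}
Let $\varphi_{ij}=(\varphi'(\lambda_i)-\varphi'(\lambda_j))/(\lambda_i-\lambda_j)$, read as $\varphi''(\lambda_i)$ if $\lambda_i=\lambda_j$. The standard formula for the second derivative of a trace function and It\^o's formula yield
$$\Dr\tr\varphi(D)=\sum_i\varphi'(\lambda_i)(\lambda_i-\lambda_i^2)+\sum_{i,j,k}E_{ijk},$$
where
$$E_{ijk}=\varphi'(\lambda_i)\Big(\frac{3\lambda_i+\lambda_j}4\kappa_{ijk}^2-\kappa_{ijk}t_{ijk}\Big)+\frac12\varphi_{ij}\Big(t_{ijk}-\frac{\lambda_i+\lambda_j}2\kappa_{ijk}\Big)^2 .$$
Put $\lambda_*=\max\{\lambda_i,\lambda_j,\lambda_k\}$. If $\lambda_*\le2$, then $E_{ijk}=0$. Also, $\varphi_{ij}=0$ unless $\min\{\lambda_i,\lambda_j\}<3$, and in that case $0\le\varphi_{ij}\le8/\max\{\lambda_i,\lambda_j\}$. It follows that
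$$E_{ijk}\le C_4\,\lambda_*^{3/2}\,\mathbf 1_{\{\lambda_*>2\}}\big(\kappa_{ijk}^2+\tilde\kappa_{ijk}^2\big).$$
For each term, fix an index that attains $\lambda_*$ and sum over the other two using \eqref{eq-third}. This gives $\sum E_{ijk}\le6C_4\kappa_0\sum_{\lambda_i>2}\lambda_i^{3/2}$. Since $\varphi'=1$ on $[3,\infty)$, the claim \eqref{eq-tail} follows.

\emph{Step 3.} We have $\varphi\ge0$ and $\tr\varphi(D_0)=0$. Integrating \eqref{eq-tail} up to $\tau_j$ and letting $j\to\infty$, we get
$$\E\int_0^\infty\sum_{\lambda_i>2}\lambda_i^2\,dt\le2C_3\,\E\int_0^\infty\#\{i:\lambda_i>2\}\,dt\le12C_3\,\mathcal E,$$
by \eqref{eq-sqrt}. For $\lambda_i\le2$ we use $(\lambda_i-1)^2\le6(\sqrt{\lambda_i}-1)^2$ and \eqref{eq-sqrt} once more.
\end{proof}

\section{Proof of Theorem \ref{thm-ineq}}
Let $\eta\le1$ be a bounded Borel function on $\Sn$ and set
$$J(\eta)=\frac1{|K|}\int_{\Sn}(1-\eta)(h_L-h_K)\,dS_K .$$
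By \eqref{eq-rho}, $J(\eta)=\E\int(1-\eta)(h_L(u)-h_K(u))\,d\sigma_{\tau_j}$. Since $\tilde a\in L$ and $h_K(u)=\langle x,u\rangle$ for $x\in\partial K$, we have
$$h_L(u)-h_K(u)\ge\langle\delta,u\rangle-\langle x-a,u\rangle .$$
As $1-\eta\ge0$, it follows that
\begin{equation}\label{eq-J}
J(\eta)\ge\E\langle Y^1_{\tau_j},\delta_{\tau_j}\rangle-\E\langle Y^\eta_{\tau_j},\delta_{\tau_j}\rangle-\|1-\eta\|_\infty\,\E m^1_{\tau_j}.
\end{equation}
By \eqref{eq-drifts} and \eqref{eq-one}, $\E(e^{\tau_j}m^1_{\tau_j})=n$ and $0\le m^1\le n$. So the last term of \eqref{eq-J} tends to zero. Taking $\eta=0$ and using Lemma \ref{lem-energy}, we see that $\mathcal E<\infty$.

For general $\eta$, \eqref{eq-drifts} and Lemmas \ref{lem-boundary} and \ref{lem-cov} give
$$\E\langle Y^\eta_{\tau_j},\delta_{\tau_j}\rangle=\E\int_0^{\tau_j}\langle\Gamma^\eta,D-I\rangle\,dt\le\sqrt{C_1C_2\,m_0^\eta\,\mathcal E}\le\tfrac12\mathcal E+Cm_0^\eta,$$
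where $C=\max\{1,C_1C_2/2\}$. Letting $j\to\infty$ in \eqref{eq-J} and using Lemma \ref{lem-energy}, we arrive at $J(\eta)+Cm_0^\eta\ge\log(|L|/|K|)$. With $r=h_L/h_K$, this reads
$$\int_{\Sn}\big[(1-\eta)(r-1)+C\eta^2\big]d\overline V_K\ge\frac1n\log\frac{|L|}{|K|}.$$
For $\eta=\min\{1,(r-1)/(2C)\}$, the integrand equals $\chi(r)$. \hfill$\square$

\section{Proof of Theorem \ref{thm-sym}}
Let $\mu$ be even and let $K$ be a solution. Then $-K$ is a solution of the same volume. If $G$ is strictly increasing, Proposition \ref{prop-saddle} (ii), applied in both orders, shows that $K=-K$. So assume that $G$ is strictly decreasing.

Let $b$ be the barycentre of $K$ and let $K_0=K-b$. Define the even functions
$$w=\tfrac12(h_K+h_{-K}),\qquad g=\tfrac12\big(G(h_K)+G(h_{-K})\big),$$
and the odd functions $x,y,z:\Sn\to(-1,1)$ by
\begin{equation}\label{eq-xyz}
G(h_K)=g(1+x),\qquad h_{K_0}=w(1-y),\qquad h_K=w(1-z).
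\end{equation}
The functions $x$ and $z$ have the same sign at every point. By Lemma \ref{lem-eq},
\begin{equation}\label{eq-goal}
\text{if $x=0$ holds $\mu$-almost everywhere, then $K=-K$.}
\end{equation}
If $\theta^qG(\theta)$ is non-decreasing, then at every point where $z>0$,
\begin{equation}\label{eq-growth}
\frac{1+x}{1-x}\le\Big(\frac{1+z}{1-z}\Big)^q .
\end{equation}
We take $q=q_0:=1/(200C^2)$, with $C$ as in Theorem \ref{thm-ineq}. By Bernoulli's inequality, \eqref{eq-growth} implies
\begin{equation}\label{eq-bern}
x(1-z)\le q_0\,z(1-x)\qquad\text{where }z>0.
\end{equation}

Consider the even measure $d\omega=wg\,d\mu$. Since $w(y-z)=\langle b,u\rangle$ and $S_K$ has barycentre $o$,
\begin{equation}\label{eq-balance}
\int x(y-z)\,d\omega=0.
\end{equation}
The bodies $K_0$ and $-K_0$ are centred and have the same volume and covariance matrix. Setting $P(y)=(1-y)\chi\big(\frac{1+y}{1-y}\big)$, Theorem \ref{thm-ineq} gives $\int(1+x)P(y)\,d\omega\ge0$. Symmetrizing this and using \eqref{eq-balance}, we get
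\begin{equation}\label{eq-Theta}
\int\Theta\,d\omega\ge0,\qquad\text{where }\ \Theta:=(1+x)P(y)+(1-x)P(-y)+6Cx(y-z).
\end{equation}

We claim that $\Theta\le0$, with strict inequality where $x\ne0$. As $\Theta$ is even, it is enough to consider points with $y\ge0$. At such points,
$$0\le P(y)\le\min\{2y,C(1-y)\},\qquad P(-y)=-2y-\frac{y^2}{C(1+y)},$$
and hence
$$\Theta\le2xU-(1-x)\frac{y^2}{2C},\qquad\text{where }\ U:=P(y)+3C(y-z).$$
This settles the case $x=0$. If $x<0$, then $z<0$, so $U>0$ and $\Theta<0$. Now let $x>0$, so that $z>0$.

\emph{Case I: $y\le z/2$ or $1-y\ge2(1-z)$.} Then $z>y$ and $P(y)\le2C(z-y)$. Thus $U<0$ and $\Theta<0$.

\emph{Case II: $y>z/2$ and $1-y<2(1-z)$.} Then $U\le5C\min\{y,1-z\}\le20Cy(1-z)$, where the last inequality is checked separately for $z\le\frac12$ and $z>\frac12$. By \eqref{eq-bern} and $z<2y$,
$$\Theta\le(1-x)y^2\Big(80Cq_0-\frac1{2C}\Big)<0 .$$

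This proves the claim. Now \eqref{eq-Theta} forces $x=0$ almost everywhere, and $K=-K$ by \eqref{eq-goal}. Finally, $\theta G(\theta)$ is strictly increasing because $q_0<1$. So the uniqueness assertion follows from Theorem \ref{thm-unique} (ii). \hfill$\square$

\section{The planar case}
We need one fact about circumscribed hexagons.

\begin{lemma}\label{lem-hex}
Let $Q\subset\R^2$ be an origin-symmetric convex body and let $\pm u_1,\pm u_2,\pm u_3$ be six distinct unit vectors. For some two of them that are consecutive on the circle, the corresponding supporting lines of $Q$ meet at a point of $\frac43Q$.
\end{lemma}
\begin{proof}
Choose non-zero multiples $\nu_i$ of $u_i$ with $\nu_1+\nu_2+\nu_3=0$. The directions of $\nu_i$ and $-\nu_j$ are consecutive whenever $i\ne j$. Let $h_i=h_Q(\nu_i)$ and choose $p_i\in Q$ with $\langle p_i,\nu_i\rangle=h_i$. Define $\alpha_{ij}=1+\langle p_i,\nu_j\rangle/h_j\ge0$ for $i\ne j$. For $\{i,j,k\}=\{1,2,3\}$,
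$$\alpha_{ij}h_j+\alpha_{ik}h_k=h_j+h_k-h_i=:l_i .$$
Since $l_i+l_j=2h_k$, the AM--GM inequality gives $l_1l_2l_3\le h_1h_2h_3$, and then
$$\prod_{i\ne j}\alpha_{ij}\le\frac{(l_1l_2l_3)^2}{64\,(h_1h_2h_3)^2}\le\frac1{64}.$$
Hence $\alpha_{ij}\alpha_{ji}\le\frac14$ for some $i\ne j$.

Let $v$ be the point where the supporting lines with normals $\nu_i$ and $-\nu_j$ meet. In the coordinates $(\langle\cdot,\nu_i\rangle/h_i,-\langle\cdot,\nu_j\rangle/h_j)$, we have $v=(1,1)$, $p_i=(1,1-\alpha_{ij})$ and $-p_j=(1-\alpha_{ji},1)$. If $\alpha_{ij}\alpha_{ji}=0$, then $v\in Q$. Otherwise, the segment $[p_i,-p_j]\subset Q$ contains the point $(1-\beta)v$, where
$$\beta=\frac{\alpha_{ij}\alpha_{ji}}{\alpha_{ij}+\alpha_{ji}}\le\tfrac12\sqrt{\alpha_{ij}\alpha_{ji}}\le\tfrac14 .$$
In both cases $\frac34v\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-plane}]
Necessity, in every dimension, is Lemma \ref{lem-examples} (i). For sufficiency, increasing $G$ was treated at the start of Section 7. So let $G$ be strictly decreasing with $\theta^3G(\theta)$ non-decreasing, let $\mu$ be even, and suppose that $K\ne-K$ is a solution. We keep the notation \eqref{eq-xyz}. By \eqref{eq-growth} with $q=3$,
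\begin{equation}\label{eq-three}
|x|\le\frac{3|z|+|z|^3}{1+3z^2}<3|z|\qquad\text{where }z\ne0 .
\end{equation}
Set $Q=\frac12(K-K)$ and $F=wz=\frac12(h_{-K}-h_K)$. In the plane, $S_K=h_K''+h_K$ as distributions in the angular variable. Therefore
\begin{equation}\label{eq-ode}
w''+w=S_Q=g\mu,\qquad -(F''+F)=x\,S_Q .
\end{equation}

First we show that $F$ cannot be non-negative on a closed half-circle $\{\langle u,e\rangle\ge0\}$. If it were, $x\langle u,e\rangle$ would be non-negative everywhere, and its integral with respect to $S_Q$ is zero by \eqref{eq-ode}. By oddness, $x$ vanishes at the two endpoints of the half-circle. So $x$ would vanish almost everywhere, contrary to \eqref{eq-goal}.

It follows that $\{F\ne0\}$ has at least three antipodal pairs of components. Indeed, with at most two pairs, oddness would make the positive components consecutive, and $F$ would be non-negative on a half-circle. Taking the initial endpoints of three such pairs, we obtain six zeros $\pm u_1,\pm u_2,\pm u_3$ of $F$, with $F\not\equiv0$ on each of the six arcs between them.

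Let $J$ be one of these arcs, and let $v$ be the intersection of the supporting lines of $Q$ at its endpoints. The length of $J$ is less than $\pi$. Hence the Dirichlet Green function $\mathcal G$ of the operator $\psi\mapsto-(\psi''+\psi)$ on $J$ is positive in the interior. Both $F$ and $\langle v,\cdot\rangle-w$ vanish at the endpoints, so \eqref{eq-ode} gives
$$F(u)=\int_J\mathcal G(u,\cdot)\,x\,dS_Q,\qquad \langle v,u\rangle-w(u)=\int_J\mathcal G(u,\cdot)\,dS_Q\qquad(u\in J).$$
In particular, $S_Q$ gives positive mass to the interior of $J$. Let $m=\max_J|z|>0$ be attained at $u_0$. By \eqref{eq-three}, $|x|<3m$ on $J$, and so
$$m\,w(u_0)=|F(u_0)|<3m\big(\langle v,u_0\rangle-w(u_0)\big).$$
Thus $\langle v,u_0\rangle>\frac43h_Q(u_0)$, and $v\notin\frac43Q$. This holds for all six arcs, which contradicts Lemma \ref{lem-hex}.
\end{proof}

\end{document}
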